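# On the Complexity of Clique Counting using Independent Set Queries

Claude

*Autonomous unpublished manuscript*

**Abstract.** An Independent Set (IS) query tells whether a set of vertices of a hidden graph spans an edge. It is the weaker of the two oracles of Beame et al. [ITCS'18 & TALG'20], and its power has been understood only for edges. We determine, up to polylogarithmic factors, how many IS queries are needed to estimate the number $T$ of $k$-cliques in a graph with $n$ vertices and $m$ edges. For every $k\ge3$ the answer is
$$\min\Big\{m,\ \frac{m^{(k+1)/4}}{\sqrt T},\ \frac{m^{k/2}}{T}\Big\}\;+\;\sqrt m\cdot\min\Big\{1,\ \Big(\frac nT\Big)^{1/(k-1)}\Big\}.$$
We also find the tight bound when local queries may be mixed with IS queries. The second term disappears if $m$ is known within a constant factor, and IS queries are then as good as bipartite independent set, edge emptiness, local and random edge queries combined. At $k=2$ our formulas become the known bounds for edges. For an arbitrary pattern with fractional edge cover number $\rho$, we show that $\widetilde O(\sqrt m+m^{\rho}/T)$ IS queries suffice.

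## 1 Introduction

Let $G=(V,E)$ be an unknown simple graph on a known set of $n$ vertices. The classical way to access $G$ is through *local* queries, which return the degree of a vertex, its $i$-th neighbor, or whether two vertices are adjacent. Beame et al. [BHRRS20] proposed two oracles that test whole sets.

**Definition 1.1 (Independent Set).** An IS query on $U\subseteq V$ reports whether $G[U]$ has an edge.

**Definition 1.2 (Bipartite Independent Set).** A BIS query on disjoint $U,U'\subseteq V$ reports whether some edge joins $U$ to $U'$.

Both are special cases of an Edge Emptiness (EE) query, which tests an arbitrary set of pairs. A BIS query can ignore the edges inside $U$ and inside $U'$, while an IS query cannot. For edge estimation this matters a great deal: polylogarithmically many BIS queries suffice, but polynomially many IS queries are needed.

Table 1 lists the relevant bounds. It uses the following quantities:
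$$Q=\min\Big\{m,\frac{m^{(k+1)/4}}{\sqrt T},\frac{m^{k/2}}{T}\Big\},\qquad \Gamma=\sqrt m\,\Big(\frac nT\Big)^{1/(k-1)},$$
$$P_{\rm IS}=\min\{\sqrt m,\ \Gamma\},\qquad P_{\rm loc}=\min\{\sqrt m,\ \Gamma^{1-1/k}\}.$$

| Work | Oracle | Structure | Queries |
|---|---|---|---|
| [CLW20] | IS | edge | $\widetilde\Theta(\min\{\sqrt m,\,n/\sqrt m\})$ |
| [AHL26] | IS + local | edge | $\widetilde\Theta(\min\{\sqrt m,\,(n/\sqrt m)^{1/2}\})$ |
| [ERS20] | local | $k$-clique | $\widetilde O(n/T^{1/k}+\min\{m,\,m^{k/2}/T\})$ |
| [AKK19] | local + random edge | any pattern | $\widetilde O(\min\{m,\,m^\rho/T\})$ |
| [BGM21] | BIS | triangle | $\widetilde O(\min\{m/\sqrt T,\,m^{3/2}/T\})$ |
| This work | IS | $k$-clique | $\widetilde\Theta(Q+P_{\rm IS})$ |
| This work | IS + local | $k$-clique | $\widetilde\Theta(Q+P_{\rm loc})$ |
| This work | IS, given $\Theta(m)$ | $k$-clique | $\widetilde\Theta(Q)$ |
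| This work | IS | any pattern | $\widetilde O(\sqrt m+\min\{m,\,m^\rho/T\})$ |

*Table 1. Here $T$ counts the structure, and $\rho$ is its fractional edge cover number.*

### 1.1 The questions of Beame et al.

Two questions from [BHRRS20] concern us. Can these oracles count cliques? Do they gain from being combined with local queries?

Bishnu, Ghosh and Mishra [BGM21] studied the first question for triangles and BIS. They proved the upper bound in Table 1 and a lower bound that matches it when $T=\Omega(m)$. A matching lower bound for smaller $T$ follows from the communication arguments of Bera and Chakrabarti [BC17].

For IS, the work we know of concerns edges only. Chen, Levi and Waingarten [CLW20] settled edge estimation. Adar, Hotam and Levi [AHL26] settled it in the presence of local queries. Later papers treat edge sampling [AL26] and an IS oracle that returns a witness [CDGM26].

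### 1.2 Our main results and their consequences

We answer both questions for the IS oracle and all cliques. The formal statements are Theorems 3.1, 4.1 and 4.10.

**Theorem 1.3 (Main lower bound, informal).** *Let $k\ge3$. Estimating the number of $k$-cliques takes $\Omega(Q+P_{\rm IS})$ IS queries, and $\widetilde\Omega(Q+P_{\rm loc})$ queries if local queries are also allowed.*

**Theorem 1.4 (Main upper bound, informal).** *Both bounds are attained up to polylogarithmic factors. Given a constant-factor upper bound on $m$, $\widetilde O(Q)$ IS queries suffice.*

**Theorem 1.5 (Arbitrary patterns, informal).** *The copies of any fixed graph without isolated vertices can be estimated with $\widetilde O(\sqrt m+\min\{m,m^\rho/T\})$ IS queries.*

These theorems have several consequences.

- **The weakest oracle is often enough.** The bound $\widetilde\Omega(Q)$ holds even with BIS, EE, local and random edge queries. So none of them improves on IS when $m$ is known, or when $T\le m^{(k-1)/2}$, since then $Q\ge\sqrt m$. For triangles in these cases, IS alone achieves the BIS bound of [BGM21].
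- **Otherwise the models separate.** Take $k=3$, $n=m$ and $T=m^{3/2}$. Up to polylogarithmic factors, the complexity is $m^{1/4}$ with IS, $m^{1/6}$ with IS and local queries, and $1$ with IS when $m$ is known.
- **Edges fit the same formulas.** Substituting $k=2$ and $T=m$ gives $Q=1$ and $\Gamma=n/\sqrt m$, which recovers the first two rows of Table 1.

### 1.3 Notations

The pattern $H$ is a fixed graph on $[k]$ without isolated vertices, and constants may depend on it. An *ordered copy* of $H$ is a tuple $x\in V^k$ of distinct vertices with $x_ix_j\in E$ for all $ij\in E(H)$. We write $T$ for the number of copies and $N=|\mathrm{Aut}(H)|\,T$ for the number of ordered copies. The degree of $v$ is $d(v)$, and $e(U)$ is the number of edges of $G[U]$.

An *estimator* receives only $n$ and $\varepsilon$. On every $n$-vertex graph it must output a value in $(1\pm\varepsilon)T$ with probability at least $2/3$. The notations $\widetilde O$ and $\widetilde\Omega$ hide factors $\mathrm{poly}(\log n,1/\varepsilon)$. "With high probability" means with probability $1-n^{-c}$, for a constant $c$ of our choice.

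### 1.4 Paper organization

Section 2 gives an overview. Section 3 proves the lower bounds, and Section 4 proves the upper bounds.

## 2 Technical overview

### 2.1 Overview of the lower bound

The term $Q$ comes from set disjointness. We start from a triangle gadget in the spirit of [BC17] and join it to $k-3$ further parts. Queries are simulated by communication, as in [ER18].

The other term comes from hiding a few high-degree vertices, or *hubs*, behind a dense bipartite graph. This idea is from [CLW20]. We analyze it by counting transcripts. If $G$ contains $K_{s,s}$, the queries answered "independent" cover only about $n/s$ vertices each. So $h$ hubs go unnoticed for about $s/h$ queries, although they create about $h^{k-1}n$ cliques.

### 2.2 Overview of the upper bound

We draw vertex samples $W_1,\dots,W_k$ at rates $p_1\ge\dots\ge p_k$ whose product is about $1/T$. We then list the cliques in $W_1\times\dots\times W_k$. Sampling at unequal rates was used for output-sensitive counting by Censor-Hillel, Even and Vassilevska Williams [CEV25]. We need rates that also respect degrees, and the chain rule supplies them.

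The edges between $W_i$ and $W_j$ can be listed with IS queries by cutting both sets into blocks that are nearly independent. This is affordable for every pair except $(W_1,W_2)$.

For that pair, we run an edge-learning algorithm inside the common neighborhood of each sampled $(k-2)$-clique. It also finds unwanted edges inside $W_1$ and inside $W_2$. However, each unwanted edge completes a $k$-clique, so there are few of them.

Finally, the algorithm does not know $m$, and estimating $m$ may cost more than the whole budget. It certifies something weaker: the graph is sparse after deleting a small unknown set, and this set meets few cliques. The terms $P_{\rm IS}$ and $P_{\rm loc}$ pay for this certificate.

## 3 Lower bound for estimating cliques

**Theorem 3.1 (Main lower bound).** *Let $k\ge3$, $1\le T\le m^{k/2}$, $n\ge(2k+2)\lceil\sqrt m\rceil$ and $\varepsilon=1/4$. For every estimator for $K_k$, there is an $n$-vertex graph with $\Theta(m)$ edges and $\Theta(T)$ $k$-cliques on which the expected number of queries is*

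1. *$\Omega(Q+P_{\rm IS})$, if the estimator uses only IS queries;*
2. *$\Omega((Q+P_{\rm loc})/\log n)$, if it uses IS and local queries.*

Each term has its own lemma. Throughout this section $\varepsilon=1/4$.

**Lemma 3.2 (The cost of finding cliques).** *In the setting of Theorem 3.1, $\Omega(Q)$ EE queries are needed. If local and random edge queries are also allowed, $\Omega(Q/\log n)$ queries are needed. Both bounds hold even if a constant-factor upper bound on the number of edges is given.*

**Lemma 3.3 (The cost of excluding hubs).** *Let $H$ be any pattern on $k$ vertices. Let $G^*$ be an $n$-vertex graph that contains $K_{s,s}$ and has $T^*\ge1$ copies of $H$. For every estimator, there is a relabeling of $G^*$ on which the expected number of queries is*

1. *$\Omega\big(s\cdot\min\{1,(n/T^*)^{1/(k-1)}\}\big)$ with IS queries only;*
2. *$\Omega\big(\frac{s}{\log n}\cdot\min\{1,(n/(sT^*))^{1/k}\}\big)$ with IS and local queries.*

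The graphs built for Lemma 3.2 contain $K_{s,s}$ with $s=\lceil\sqrt m\rceil$. Applying Lemma 3.3 to one of them gives the terms $P_{\rm IS}$ and $P_{\rm loc}$. So the two lemmas imply Theorem 3.1.

### 3.1 Proof of Lemma 3.2

Let $s=\lceil\sqrt m\rceil$ and choose $g,b,c\in[s]$ as follows. For $k=3$, the value $c$ plays no role.

| Range | $g$ | $b$ | $c$ |
|---|---|---|---|
| $T\le s^{k-3}$ | $1$ | $1$ | $\lceil T^{1/(k-3)}\rceil$ |
| $s^{k-3}<T\le s^{k-1}$ | $1$ | $\lceil (T/s^{k-3})^{1/2}\rceil$ | $s$ |
| $s^{k-1}<T$ | $\lceil T/s^{k-1}\rceil$ | $s$ | $s$ |

Then $T_0=gb^2c^{k-3}$ lies in $[T,2^kT]$. Put $u=\lfloor s/g\rfloor$ and $w=\lfloor s/b\rfloor$, so that $uw\ge s^2/(4gb)$. In the three ranges this is at least $s^2/4$, $s^{(k+1)/2}/(8\sqrt T)$ and $s^k/(8T)$, respectively. Hence $uw\ge Q/8$.

**The hard graphs.** For $I,J\subseteq[u]\times[w]$, define a $k$-partite graph $F(I,J)$. Its first part is $V_1=[u]\times[g]$. The parts $V_2$ and $V_3$ are copies of $[w]\times[b]$, and each of $V_4,\dots,V_k$ has $c$ vertices. The edges are as follows.

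- Each $V_i$ with $i\ge4$ is completely joined to all other parts.
- Vertices of $V_2$ and $V_3$ are adjacent when their first coordinates agree.
- $(i,\gamma)\in V_1$ is adjacent to $(j,\beta)\in V_2$ when $(i,j)\in I$.
- $(i,\gamma)\in V_1$ is adjacent to $(j,\beta)\in V_3$ when $(i,j)\in J$.

This graph has exactly $|I\cap J|\,T_0$ cliques of size $k$.

Let $G$ be the disjoint union of $F(I,J)$, a fixed graph $F(\{o\},\{o\})$ for some $o\in[u]\times[w]$, and $K_{s,s}$. Pad it with isolated vertices. It has between $s^2$ and $k^2s^2$ edges. If $|I\cap J|\le1$, it has $T_0$ or $2T_0$ cliques, and an estimator tells which.

**The reduction.** Give $I$ to Alice and $J$ to Bob. They answer an EE query with two bits.

Order each adjacency list with the fixed edges first, then Alice's, then B's. A local or random edge query then costs $O(\log n)$ bits, since the players can exchange degrees or edge counts and let the owner announce the edge.

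Stop the estimator after ten times its largest expected cost on these graphs. The resulting protocol decides whether $|I\cap J|$ is $0$ or $1$, with error at most $1/3+1/10$. This takes $\Omega(uw)$ bits [KS92, Raz92]. ∎

### 3.2 Proof of Lemma 3.3

Let $G_0$ be a uniformly random relabeling of $G^*$. Each query has at most $\Delta$ possible answers, where $\Delta=2$ in part 1 and $\Delta=n+1$ in part 2. We treat an adjacency query as an IS query on a pair.

**Claim 3.4 (Few vertices are cleared).** *Suppose a deterministic algorithm makes at most $q$ queries to $G_0$. Let $U$ be the union of its IS queries that are answered "independent". With probability at least $0.99$,*
$$|U|\le\frac{2n}{s}\big(q\ln(2\Delta)+6\big).$$

*Proof.* Let $A_1,A_2$ be the sides of the copy of $K_{s,s}$. Each is a uniformly random $s$-set. An independent set misses $A_1$ or $A_2$, so $U=U_1\cup U_2$, where $U_i$ is the union of the independent queries that miss $A_i$.

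The set $U_i$ is determined by the sequence of answers and a subset of $[q]$. It therefore belongs to a fixed family of at most $(2\Delta)^q$ sets. A fixed set of size at least $\ell$ misses $A_i$ with probability at most $e^{-\ell s/n}$. Take $\ell=(n/s)(q\ln(2\Delta)+6)$ and apply a union bound, which gives failure probability at most $2e^{-6}$. ∎

Let $q_0$ be the largest expected cost of the estimator on a relabeling of $G^*$. To tell $G^*$ from the empty graph, it must make a query with probability at least $1/3$. So $q_0\ge1/3$.

For a large constant $C$, choose the parameters as follows.

- In part 1, $h=\lceil C\max\{1,(T^*/n)^{1/(k-1)}\}\rceil$ and $y=n$.
- In part 2, $h=\lceil C\max\{1,(sT^*/n)^{1/k}\}\rceil$ and $y=\lceil hn/s\rceil$.

We must show $q_0=\Omega(s/(h\log\Delta))$. This is clear if $h>s$, so assume $h\le s$. Then $2k\le h\le y\le n$.

**The second graph.** Choose independent uniformly random vertex sets $Z$ and $Y$ of sizes $h$ and $y$. Obtain $G_1$ from $G_0$ by joining each vertex of $Z$ to every other vertex of $Y\cup Z$.

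Any $k-1$ vertices of $Z$ and one further vertex of $Y$ form a $k$-clique, and this clique contains a copy of $H$. So the number of copies of $H$ in $G_1$ is at least
$$\frac1k\binom h{k-1}(y-k+1)=\Omega(h^{k-1}y).$$
For large $C$ this is at least $2T^*$. Correct outputs on $G_0$ and $G_1$ are therefore different.

**Coupling the runs.** Run the estimator on both graphs with the same random bits, and put $q=\lceil100q_0\rceil$. Except with probability $0.02$, the run on $G_0$ halts within $q$ queries and satisfies Claim 3.4.

Every new edge meets $Z$, and only the adjacency lists of $Y\cup Z$ change. So the two runs coincide unless $Z$ meets $U$, or a degree or neighbor query is made at a vertex of $Y\cup Z$.

The run on $G_0$ is independent of $Z$ and $Y$. The first event thus has probability at most $h|U|/n=O(qh\log\Delta/s)$. The second occurs only in part 2, where it has probability at most $q(h+y)/n=O(qh/s)$.

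Both runs are correct with probability at least $1/3$, and in that case they differ. Hence $1/3\le0.02+O(qh\log\Delta/s)$, which proves the lemma. ∎

## 4 Upper bound for estimating cliques using IS

**Theorem 4.1 (Upper bound matching Theorem 3.1).** *Let $k\ge3$. There are algorithms that output a value in $(1\pm\varepsilon)T$ with high probability, where $T$ is the number of $k$-cliques. For $T\ge1$, their expected costs are*

1. *$\widetilde O(Q+P_{\rm IS})$ IS queries;*
2. *$\widetilde O(Q+P_{\rm loc})$ IS and degree queries;*
3. *$\widetilde O(Q)$ IS queries, given a number $M$ with $m\le M=O(m)$.*

*For $T=0$ they use $O(1+m\log n)$ queries.*

Assume $\varepsilon\le1/100$. We obtain relative error $12\varepsilon$, which suffices after rescaling.

The algorithm tries guesses $L$ for $N$, each a power of two. For a given guess it certifies sparsity (Section 4.2), chooses sampling rates (Section 4.3), and lists sampled cliques (Section 4.4). Section 4.5 turns these lists into an estimate.

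### 4.1 Some preliminaries about IS

**Proposition 4.2 (Learning edges [AC08]).** *There is a deterministic algorithm $\mathrm{Learn}(U)$ that finds all edges of $G[U]$ with $O(1+e(U)\log n)$ IS queries. It does not need to know $e(U)$.*

**Proposition 4.3 (Counting tuples [AGM13]).** *Let $(\lambda_{ij})$ be a fractional edge cover of a graph $H'$, and let $E_{ij}$ be a set of ordered pairs for each $ij\in E(H')$. At most $\prod|E_{ij}|^{\lambda_{ij}}$ tuples $x$ satisfy $(x_i,x_j)\in E_{ij}$ for all $ij\in E(H')$.*

In particular, for $\ell\ge2$, a graph with $M$ edges has at most $(2M)^{\ell/2}$ ordered $\ell$-cliques. It follows that $Q=\Omega(1)$.

### 4.2 Certifying that the graph is almost sparse

**Lemma 4.4 (Density test).** *Let $M\ge1$ be an integer and $1/4\le h\le\sqrt M$. There is a test using $O((\sqrt M/h)\log^2n)$ IS queries with the following guarantees, each holding with high probability.*

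- *It accepts if $m\le M/8$.*
- *It rejects unless there is a set $Z$ with $|Z|<2h$ such that $G-Z$ has at most $M$ edges.*

*Proof.* Let $b=\lceil80\sqrt M/h\rceil$. In one round, draw $b$ independent sets, each containing every vertex independently with probability $p=1/\sqrt M$. The round accepts if these sets span at most $b/2$ edges in total. Learn decides this with $O(b\log n)$ queries, since we can reject as soon as it runs longer. The test takes the majority of $O(\log n)$ rounds.

If $m\le M/8$, the expected total is at most $b/8$. A round then accepts with probability at least $3/4$.

Now suppose no set $Z$ as in the statement exists. Let $D=\lceil M/h\rceil\le2M/h$, and add edges of $G$ greedily to a subgraph $G'$ while keeping all its degrees at most $D$.

This process reaches $M$ edges. Otherwise, fewer than $2M/D\le2h$ vertices would have degree $D$ in $G'$. Every edge avoiding them would lie in $G'$, so they would form a valid $Z$.

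Stop when $G'$ has exactly $M$ edges. The number of edges of $G'$ spanned in a round has mean $b$ and variance at most
$$b\,(Mp^2+2MDp^3)\le5b\sqrt M/h.$$
By Chebyshev's inequality, the round accepts with probability at most $20\sqrt M/(hb)\le1/4$. ∎

**Lemma 4.5 (Sparsity certificate).** *Let $H=K_k$ with $k\ge3$, and let $m\ge1$, $L\ge1$ and $0<\eta<1$. There is a procedure that, with high probability, returns $M\le16m$ for which some set $Z$ has the following properties.*

1. *$G-Z$ has at most $M$ edges.*
2. *$|Z|\le2\eta L/M^{(k-1)/2}$.*
3. *At most $2^{2k+1}\eta L$ ordered $k$-cliques meet $Z$.*

*If $L\ge T\ge1$, then on this event it uses $\eta^{-1}\widetilde O(Q+P_{\rm IS})$ IS queries. A variant uses $\eta^{-1}\widetilde O(Q+P_{\rm loc})$ IS and degree queries.*

The procedure does not find $Z$. The set appears only in the analysis.

*Proof.* Try $M=1,2,4,\dots$ in turn. Let $h^*=(L/n)^{1/(k-1)}$ in the IS version, and $h^*=(L\sqrt M/n)^{1/k}$ in the variant. Put
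$$h=\max\Big\{\tfrac14,\ \eta\cdot\min\big\{\sqrt M,\ L/M^{(k-1)/2},\ h^*\big\}\Big\},\qquad D_h=\sum_{v\in V}\min\{d(v),2h\}^{k-1}.$$
Run the test of Lemma 4.4.

In the variant, if $h>1/4$, run a second test. Estimate $D_h$ from the degrees of $O((\sqrt M/h)\log n)$ random vertices, and accept if the estimate is at most $2^k\eta L$. Each sample contributes a value in $[0,n(2h)^{k-1}]$, and $nh^{k-1}/(\eta L)\le\sqrt M/h$. By Chernoff bounds, with high probability this test accepts if $D_h\le2^{k-1}\eta L$ and rejects if $D_h>2^{k+1}\eta L$.

Return the first $M$ that passes all tests.

*Termination.* Once $M\ge8m$, the first test accepts. So does the second, because $h\le\sqrt M$ and $k\ge3$ give
$$D_h\le2m(2h)^{k-2}\le2^{k-1}hM^{(k-1)/2}\le2^{k-1}\eta L.$$
Hence the returned value satisfies $M\le16m$.

*The three properties.* Take $Z$ from Lemma 4.4. If $h=1/4$, then $Z$ is empty and all three properties hold. Otherwise properties 1 and 2 are immediate.

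For property 3, fix which $j\ge1$ positions of the clique lie in $Z$. If $j\ne k-1$, the number of such ordered cliques is at most
$$(2h)^j(2M)^{(k-j)/2}\le2^khM^{(k-1)/2}\le2^k\eta L.$$
If $j=k-1$, it is at most $D_h$. In the IS version, $D_h\le n(2h)^{k-1}\le2^k\eta L$. In the variant, the second test gives $D_h\le2^{k+1}\eta L$. There are fewer than $2^k$ choices of positions, so property 3 follows.

*Cost.* Each value of $M$ costs $\widetilde O(\sqrt M/h)$ queries, and
$$\frac{\sqrt M}h\le\min\Big\{4\sqrt M,\ \eta^{-1}\max\Big\{1,\frac{M^{k/2}}L,\frac{\sqrt M}{h^*}\Big\}\Big\}.$$
For $M\le16m$ and $L\ge T$, the last entry is $O(\Gamma)$ in the IS version and $O(\Gamma^{1-1/k})$ in the variant. Also $\min\{\sqrt m,m^{k/2}/T\}\le Q$, because the minimum of two numbers is at most their geometric mean. The cost bounds follow. ∎

### 4.3 Choosing the sampling rates

In this subsection $H$ is an arbitrary pattern. Fix $M$ and $Z$ such that $G_0=G-Z$ has at most $M$ edges.

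Let $\Omega_0$ be the set of ordered copies of $H$ in $G_0$, let $N_0=|\Omega_0|$, and let $d_0$ denote degree in $G_0$. For $x\in\Omega_0$ and $S\subseteq[k]$, let $n(x_S)$ count the members of $\Omega_0$ that agree with $x$ on $S$. Put
$$\Lambda=2^{k+1}/\varepsilon,\qquad \widehat M=2^{k+4}\Lambda M.$$

Call $p\in\{1,\frac12,\frac14,\dots\}^k$ *admissible* if $\prod_ip_i=1/L$ and $\widehat Mp_ip_j\ge1$ for every $ij\in E(H)$. There are at most $(1+\log_2L)^k$ admissible vectors.

We say that $p$ *fits* $x\in\Omega_0$ if
$$d_0(x_i)\le\widehat Mp_i\ \text{ for all }i,\qquad n(x_S)\prod_{i\notin S}p_i\le2^k\Lambda\ \text{ for all }S\subseteq[k].\tag{1}$$

**Lemma 4.6 (Most copies have suitable rates).** *If $N_0\le L\le8N_0$, then all but $\varepsilon N_0$ members of $\Omega_0$ are fitted by some admissible vector.*

*Proof.* Let $x$ be uniform in $\Omega_0$. Let $q_i(x)$ be the conditional probability of its $i$-th coordinate given the earlier ones, and write $q_S=\prod_{i\in S}q_i$. Then $q_{[k]}=1/N_0$.

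Let $\nu$ be any nonnegative function on $V^S$ with total sum at most one. We claim that
$$\mathbb E\Big[\frac{\nu(x_S)}{q_S(x)}\Big]=\sum_{x\in\Omega_0}\nu(x_S)\prod_{i\notin S}q_i(x)\le1.$$
To see this, fix the values on $S$ and build a tuple from left to right. Copy coordinate $i$ if $i\in S$, and otherwise draw it from its conditional distribution. Stop if the prefix does not extend to a member of $\Omega_0$. The product $\prod_{i\notin S}q_i(x)$ is the probability of producing $x$. So these products sum to at most one for each choice of values on $S$, which proves the claim.

Apply the claim to the following functions:

- $\nu=n(x_S)/N_0$, for each $S$;
- $\nu=d_0(x_i)/(2M)$, for each $S=\{i\}$;
- $\nu=1/(2M)$ on the ordered edges of $G_0$, for each $S\in E(H)$.

There are at most $2^{k+1}$ of them. By Markov's inequality, all but an $\varepsilon$ fraction of the copies satisfy
$$n(x_S)\le\Lambda N_0q_S,\qquad d_0(x_i)\le2\Lambda Mq_i,\qquad 1\le2\Lambda Mq_iq_j\tag{2}$$
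for all $S$, all $i$ and all $ij\in E(H)$.

For such a copy, round each $q_i$ up to a power of two. The product of the rounded values, multiplied by $L$, is a power of two in $[1,2^{k+3})$. Divide the first rounded value by this number, and call the resulting vector $p$. Then
$$\prod_ip_i=1/L,\qquad q_i/2^{k+3}\le p_i\le2q_i,\qquad p_ip_j\ge q_iq_j/2^{k+3}\quad(i\ne j).$$
Together with (2), this shows that $p$ is admissible and fits $x$. ∎

### 4.4 Listing the cliques of a sample

Fix an admissible $p$, and put $r_i=\sqrt{\widehat M}\,p_i$. Given vertex sets $W_1,\dots,W_k$, let $X$ be the set of ordered copies in $W_1\times\dots\times W_k$. Let $E_{ij}$ be the set of adjacent pairs in $W_i\times W_j$.

The subroutine $\mathrm{Blocks}(i,j)$ finds $E_{ij}$. It assigns the vertices of $W_i$ independently and uniformly to $\lceil r_i\rceil$ blocks, and those of $W_j$ to $\lceil r_j\rceil$ blocks. It then runs Learn on the union of each block of $W_i$ with each block of $W_j$.

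We analyze costs in the *forced experiment* for a copy $x$ that $p$ fits. In this experiment, $W_i$ contains $x_i$, and contains each other vertex of $G_0$ independently with probability $p_i$.

**Claim 4.7 (Sizes in the forced experiment).** *For any pattern $H$ and any $ij\in E(H)$, we have $\mathbb E|X|\le4^k\Lambda$ and $\mathbb E|E_{ij}|\le4r_ir_j$. The expected cost of $\mathrm{Blocks}(i,j)$ is $O(\lceil r_i\rceil\lceil r_j\rceil\log n)$.*

*Proof.* A copy that agrees with $x$ exactly on $S$ is sampled with probability $\prod_{i\notin S}p_i$. So (1) gives the first bound.

Next,
$$\mathbb E|E_{ij}|\le2Mp_ip_j+d_0(x_i)p_j+d_0(x_j)p_i+1.$$
Each of the four terms is at most $r_ir_j$, by (1) and admissibility.

Finally, consider the union of two blocks. Vertices belong to it independently, each with probability at most $2/\sqrt{\widehat M}$. The exceptions are $x_i$ and $x_j$, which have an additional $1/\lceil r_i\rceil$ and $1/\lceil r_j\rceil$, respectively. The expected number of edges in the union is therefore at most
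$$\frac{4M}{\widehat M}+\frac{2d_0(x_i)}{\sqrt{\widehat M}\lceil r_i\rceil}+\frac{2d_0(x_j)}{\sqrt{\widehat M}\lceil r_j\rceil}+1\le6.$$
Proposition 4.2 completes the proof. ∎

Now let $H=K_k$ with $k\ge3$. Put
$$R=\prod_ir_i=\widehat M^{k/2}/L,\qquad B=\min\{R,\ \widehat M^{1/4}\sqrt R\}.$$
Permute the coordinates so that $r_1\ge\dots\ge r_k$. Admissibility gives $r_{k-1}\ge1$, and shows that any product of two or more of the $r_i$ is at least $1$. In particular, $R\ge1$ and $B\ge\sqrt R$.

**Observation 4.8 (Inequalities between the rates).**

1. *$r_1\le B$.*
2. *If $r_k\ge1$, then $r_1r_3\le B$.*
3. *If $r_k<1$ and $k\ge4$, then $r_1r_3r_k^2\le B$.*

*Proof.* We have $r_1\le R$ and $r_1\le\sqrt{\widehat M}$, which give part 1.

For parts 2 and 3, let $\sigma=\min\{1,r_k\}$. In both cases $r_1r_2r_3\sigma\le R$. Hence $r_1r_3\sigma^2\le R$, and
$$(r_1r_3\sigma^2)^2\le r_1\cdot r_1r_2r_3\sigma\le\sqrt{\widehat M}\,R.\qquad∎$$

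**Algorithm List.** If $r_1r_2\le B$, run $\mathrm{Blocks}(i,j)$ for all $i<j$, which determines $X$. Otherwise proceed as follows.

1. Run $\mathrm{Blocks}(i,k)$ for every $i<k$. Let $W_i'$ be the set of vertices of $W_i$ that have a neighbor in $W_k$.
2. For all $i<j$ with $3\le j<k$, find the edges between $W_i'$ and $W_j'$. Use $\mathrm{Blocks}(i,j)$ if $r_k\ge1$, and query every pair if $r_k<1$.
3. Call an ordered clique $y\in W_3\times\dots\times W_k$ a *base*. Let $C(y)$ be its common neighborhood in $W_1\cup W_2$. Run $\mathrm{Learn}(C(y))$ for every base with $C(y)\ne\emptyset$.

Every vertex of $C(y)$, and every vertex of $y$ other than the last, has a neighbor in $W_k$. So steps 1 and 2 reveal all bases and all sets $C(y)$. Step 3 then determines $X$. Thus List is correct on every graph.

**Lemma 4.9 (Cost of listing).** *There is a constant $c$ such that, in the forced experiment, with probability at least $1/2$, List makes at most $c\Lambda B\log n$ queries and $|X|\le c\Lambda$.*

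*Proof.* Let $F=\sum_y e(C(y))$, where the sum is over all bases. We first bound $\mathbb EF$.

Order each edge counted by $F$ as $(v,v')$ with $v\ne x_2$ and $v'\ne x_1$, which is always possible. Then $(v,v',y)$ is a member of $\Omega_0$.

A vertex other than $x_1,x_2$ lies in $W_1\cup W_2$ with probability at most $2p_1$. So a tuple of this form that agrees with $x$ exactly on $S$ is counted with probability at most $4(p_1/p_2)\prod_{i\notin S}p_i$. By (1), $r_2\ge1$ and Observation 4.8,
$$\mathbb EF\le4^{k+1}\Lambda\,r_1/r_2\le4^{k+1}\Lambda B.$$

Apply Markov's inequality to $F$ and to the constantly many quantities in Claim 4.7. With probability at least $1/2$, all of them are within a constant factor of their bounds. Assume this holds.

If $r_1r_2\le B$, each call to Blocks costs $O(r_1r_2\log n)=O(B\log n)$. Otherwise, we bound the three steps using Observation 4.8.

*Step 1* costs $O(r_1\lceil r_k\rceil\log n)=O(B\log n)$.

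*Step 2* is empty for $k=3$. If $r_k\ge1$, it costs $O(r_1r_3\log n)$. If $r_k<1$, we use $|W_i'|\le|E_{ik}|=O(r_ir_k)$, so it costs $O(r_1r_3r_k^2)$. Both are $O(B\log n)$.

*Step 3* costs $O(F\log n)$, plus $O(1)$ for each call to Learn. For $k=3$, the number of calls is at most $|E_{13}|+|E_{23}|=O(r_1r_3)=O(B)$. For $k\ge4$, Proposition 4.3 bounds it by
$$\prod_{3\le i<j\le k}|E_{ij}|^{1/(k-3)}=O(r_3\cdots r_k)=O\Big(\frac R{r_1r_2}\Big)=O\Big(\frac RB\Big)=O(B).\qquad∎$$

### 4.5 The estimator and the proof of Theorem 4.1

Choose $\eta=\varepsilon^{O(k)}$ small enough that
$$2^{2k+1}\eta\le\varepsilon,\qquad 2k\eta\,(2^{k+4}\Lambda)^{(k-1)/2}\le\tfrac12.$$
For a guess $L$, obtain $M$ from Lemma 4.5. In part 3 of the theorem, use the given $M$ and $Z=\emptyset$ instead. In all cases,
$$N-\varepsilon L\le N_0\le N.\tag{3}$$

**Trials.** Let $\mathcal P$ be the set of admissible vectors. If it is empty, the estimate for this guess is $0$. Otherwise, a *trial* does the following.

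1. Choose $p\in\mathcal P$ uniformly at random.
2. Draw independent samples $W_i\subseteq V$, each containing every vertex independently with probability $p_i$.
3. Run List for at most $c\Lambda B\log n$ queries.
4. If List finishes and $X\ne\emptyset$, output a uniformly random member of $X$.

For an ordered copy $x$ in $G$, an *$x$-trial* is a trial in which $x_i$ is added to $W_i$ for every $i$. Let $\pi(x)$ be the probability that an $x$-trial outputs $x$. Every admissible vector has product $1/L$, so an ordinary trial outputs $x$ with probability exactly $\pi(x)/L$.

Suppose $p\in\mathcal P$ fits $x\in\Omega_0$. Every $p_i$ is at most $R/\sqrt{\widehat M}=\widehat M^{(k-1)/2}/L$. By property 2 of Lemma 4.5, the samples meet $Z$ with probability at most
$$k\,|Z|\,\widehat M^{(k-1)/2}/L\le\tfrac12.$$
Conditioned on this choice of $p$ and on missing $Z$, an $x$-trial is the forced experiment. Lemma 4.9 therefore gives
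$$\pi(x)\ge\pi_0:=\frac1{4c\Lambda|\mathcal P|}.$$

**Correcting the bias.** We estimate $1/\pi(x)$ by a waiting time, a device used by Karp, Luby and Madras [KLM89]. Let $\ell=\lceil\pi_0^{-1}\ln(1/\varepsilon)\rceil$.

Run one trial. If it has no output, set $\xi=0$. If it outputs $x$, run $x$-trials until one outputs $x$ or $\ell$ have been run. Set $\xi$ to $L$ times the number of $x$-trials run.

For $\pi(x)>0$, the expected number of $x$-trials is $(1-(1-\pi(x))^\ell)/\pi(x)$. Therefore
$$\mathbb E\xi=\sum_x\big(1-(1-\pi(x))^\ell\big)\le N,$$
where the sum is over the ordered copies in $G$. By Lemma 4.6,
$$\mathbb E\xi\ge(1-\varepsilon)^2N_0\qquad\text{whenever }N_0\le L\le8N_0.\tag{4}$$

Let $\widehat N$ be the mean of $O(\ell\varepsilon^{-2}\log n)$ independent copies of $\xi$. Computing it takes $\widetilde O(B)$ queries. Since $0\le\xi\le\ell L$, Bernstein's inequality shows that, for $L\ge N$, with high probability
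$$|\widehat N-\mathbb E\xi|\le\varepsilon L.\tag{5}$$

**Searching for $L$.** Start with the least power of two that is at least $n^k$. Halve $L$ until $\widehat N\ge L/4$, and then output $\widehat N/|\mathrm{Aut}(H)|$. If $L$ drops below $1$, give no output.

Interleave this search, query by query, with $\mathrm{Learn}(V)$. If Learn finishes first, output the exact count. This limits the cost to $O(1+m\log n)$ in every execution. It also handles $T=0$, where the search never gives an output.

**Correctness.** Let $N\ge1$, and let $L^*$ be the power of two with $N\le L^*<2N$. With high probability, Lemma 4.5 and (5) hold for all guesses $L\ge L^*$.

Suppose $N\le L\le5N$. Then (3) gives $N_0\le L\le8N_0$, so (3), (4) and (5) give
$$(1-12\varepsilon)N\le\widehat N\le(1+5\varepsilon)N.$$
In particular, the search stops at $L^*$ if it has not stopped earlier.

If it stops at a guess $L\ge L^*$, then $N\ge\widehat N-\varepsilon L\ge L/5$. So the displayed bounds apply to its output.

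**Query complexity analysis.** There are $O(\log n)$ guesses. With high probability, each has $L\ge T$ and $\widehat M=O(m/\varepsilon)$. Hence
$$B=\widetilde O\big(\min\{m^{k/2}/T,\ m^{(k+1)/4}/\sqrt T\}\big).$$
Adding the cost from Lemma 4.5 and taking the minimum with $O(m\log n)$ gives the three bounds. The failure event contributes $O(1)$ to the expectation, because of the interleaving. ∎

### 4.6 Arbitrary patterns

**Theorem 4.10 (Upper bound for every pattern).** *Let $H$ have no isolated vertices and fractional edge cover number $\rho$. Its number of copies $T$ can be approximated within $1\pm\varepsilon$ with high probability. For $T\ge1$, the expected number of IS queries is $\widetilde O(\sqrt m+\min\{m,m^\rho/T\})$.*

*Proof.* Run Lemma 4.4 with $h=1/4$ for $M=1,2,4,\dots$. With high probability this finds $M\in[m,16m]$ using $\widetilde O(\sqrt m)$ queries, so we can take $Z=\emptyset$.

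With $Z=\emptyset$, Section 4.5 uses the pattern only through Lemmas 4.6 and 4.9. It therefore suffices to give a listing procedure that satisfies Lemma 4.9 with
$$B=\sqrt{\widehat M}+R,\qquad R=\widehat M^\rho/L.$$

The graph $H$ has an optimal fractional edge cover $\lambda$ supported on vertex-disjoint stars and odd cycles. It has weight $1$ on the star edges and $1/2$ on the cycle edges (see [AKK19]).

For $f=ij\in E(H)$, put $s_f=r_ir_j\ge1$. Every vertex has total weight at least one, so
$$\prod_fs_f^{\lambda_f}\le\widehat M^\rho\prod_ip_i=R.$$
Hence every star edge has $s_f\le R$, and at most one cycle edge has $s_f>R$.

Run Blocks on every support edge with $s_f\le R$. Since $r_i\le\sqrt{\widehat M}$, each call has $\lceil r_i\rceil\lceil r_j\rceil=O(B)$.

Suppose there is an exceptional edge $f=ij$, with neighboring cycle edges $f'\ni i$ and $f''\ni j$. Query every pair formed by a vertex of $W_i$ occurring in $E_{f'}$ and a vertex of $W_j$ occurring in $E_{f''}$.

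We now know all tuples in $W_1\times\dots\times W_k$ that satisfy the support edges. Test the remaining edges of each such tuple by pair queries.

With probability at least $1/2$, all quantities in Claim 4.7 are within a constant factor of their bounds. The exceptional edge then costs $O(s_{f'}s_{f''})=O(R^2/s_f)=O(R)$ queries. By Proposition 4.3, the number of tuples tested is $O(\prod_fs_f^{\lambda_f})=O(R)$. ∎

The additive $\sqrt m$ cannot be removed for any pattern. By Lemma 3.3, it is needed on some relabeling of every graph that contains $K_{s,s}$ with $s=\Omega(\sqrt m)$ and has $1\le T\le n$.

## 5 Conclusion

We determined the IS query complexity of estimating cliques, with and without local queries, up to polylogarithmic factors. We did not optimize the powers of $\log n$ and $1/\varepsilon$, which grow with $k$.

For other patterns, Theorem 4.10 is not known to be tight in general. Our sharper algorithm relies on the fact that every edge inside $C(y)$ completes a clique, and other patterns lack this property. It also remains open how random edge queries change the second term when $m$ is unknown.
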